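\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}

\newcommand{\pf}{\noindent{\em Proof: }}
\newcommand{\epf}{\hfill$\Box$\par\medskip}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\exc}{\operatorname{exc}}

\begin{document}
\title{A Short Proof that Slim Sets of\\ Binary Trees are Compatible}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Phylogenetic trees on overlapping sets of taxa are called compatible if they
are all restrictions of one larger tree. Gr\"unewald showed that binary trees
are compatible whenever their leaf sets satisfy a Hall-type condition called
slimness. We give a short and self-contained proof of this theorem. The main
step is to find a cherry that no input tree contradicts. We do so by placing
the leaves on the real line, subject to one linear equation per interior edge,
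and considering a longest cherry.
\end{abstract}

\section{Introduction}

Evolutionary trees are often inferred for small, overlapping groups of taxa
and then have to be merged into a single tree. Whether this can be done without
conflict is an NP-complete question, already for trees with four leaves
\cite{s92}. Gr\"unewald \cite{g12} found a counting condition under which the
answer is always yes, and he used it to reprove the theorem of B\"ocker, Dress
and Steel \cite{bds99} on smallest sets of quartets that determine a tree. The
purpose of this note is to simplify the proof that his condition suffices.

We use the terminology of \cite{g12}. A {\em phylogenetic tree} $T$ is a finite
tree in which no vertex has degree~2, taken up to isomorphisms that fix its
leaf set $L(T)$. It is {\em binary} if all vertices other than the leaves have
degree~3. Two leaves of a binary tree with a common neighbour form a
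{\em cherry}, and a binary tree on four leaves is a {\em quartet}. For
$Y\subseteq L(T)$, the {\em restriction} $T|_Y$ is the union of the paths
between elements of $Y$, with vertices of degree~2 suppressed. A tree $S$
{\em displays} a binary tree $T$ if $L(T)\subseteq L(S)$ and $S|_{L(T)}=T$. It
displays a set $\cP$ of binary trees if it displays each member, and $\cP$ is
{\em compatible} if such an $S$ exists.

Write $L(\cP)$ for the union of the leaf sets of the trees in a finite set
$\cP$, and $\mathring{E}(T)$ for the set of interior edges of $T$. The number
$$\exc(\cP)=|L(\cP)|-3-\sum_{T\in\cP}|\mathring{E}(T)|$$
is the {\em excess} of $\cP$, and $\cP$ is {\em slim} if none of its non-empty
subsets has negative excess.

\begin{theorem}[Gr\"unewald \cite{g12}]
\label{slim}
If a set of binary phylogenetic trees is slim, then it is compatible.
\end{theorem}

The proof in \cite{g12} has two parts. The first is an induction that contracts
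cherries and merges subsets of excess zero. It reduces the theorem to finding a
cherry of one input tree that is also a cherry of every other input tree
containing both of its leaves. The second part, where the difficulty lies,
shows that such a cherry exists. It builds an arc-labelled digraph on the trees,
studies the linear dependencies among its coloured cycles in the cycle space,
bounds the number of these cycles by means of the cyclomatic number, and turns
that bound into a bound on the excess by counting in one subdigraph for each
leaf.

We keep Gr\"unewald's induction, slightly rearranged, and replace the whole
second part. Slimness allows us to place the leaves on the real line so that,
in each tree, two chosen cherries have a common midpoint and all other leaves
lie at that point. The length of any other pair of leaves of the tree is then
at most the mean of the lengths of these two cherries, and one can argue as in
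the maximum principle for subharmonic functions. The statement obtained in this
way, Lemma~\ref{cherry}, is implicit in \cite{g12}; what is new is its proof.

Two special cases can be reached by other routes. Huber, Moulton and Steel
\cite{hms19} gave a direct proof for rooted trees, which correspond to trees
that all share one leaf. For $n-3$ quartets on $n$ leaves, slimness is
equivalent to the algebraic independence of the associated cross-ratios, by
work of Jord\'an and Kaszanitzky \cite{jk15} and of Brakensiek, Eur, Larson and
Li \cite{bell23}, and compatibility can be deduced from this by using the
moduli space of stable rational curves. The proof in the next section uses none
of these results, and needs no tool beyond Gaussian elimination.

\section{Proof of Theorem \ref{slim}}

It is convenient to allow a set of trees to have repeated members, which are
counted with multiplicity. A tree with fewer than three leaves has negative
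excess, so it does not occur in a slim set. A binary tree with $n\ge3$ leaves
has $n-3$ interior edges and hence excess zero, and for $n\ge4$ it has two
disjoint cherries.

\begin{lemma}
\label{cherry}
Let $\cP$ be a non-empty slim set of binary trees, in each of which two
disjoint cherries have been marked. Then some marked cherry $\{x,y\}$ is marked
in every tree of $\cP$ that contains both $x$ and $y$.
\end{lemma}

\pf
Say that a tree {\em blocks} a pair of its leaves if that pair is not marked in
it. Let $\cP$ be a counterexample with as few trees as possible, so that every
marked cherry is blocked by some tree of $\cP$.

We look for a map $f:L(\cP)\to\mathbb{R}$ such that each $T\in\cP$, with marked
cherries $\{a,b\}$ and $\{c,d\}$ say, satisfies
\begin{equation}
\label{midpoint}
\begin{aligned}
f(c)+f(d)&=f(a)+f(b),\\
2f(z)&=f(a)+f(b)\quad\text{for all } z\in L(T)\setminus\{a,b,c,d\}.
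\end{aligned}
\end{equation}
These are $|L(T)|-3$ homogeneous linear equations for each $T$. As
$\exc(\cP)\ge0$, there are at most $|L(\cP)|-3$ equations in all, so at least
three unknowns are free. Fix a solution $f$ whose values include $0$, $1$
and~$3$.

The {\em span} of a pair $\{x,y\}$ is the closed interval with ends $f(x)$ and
$f(y)$. Let $I$ be a longest span of a marked cherry, let $D$ be its length,
and let $\cR$ consist of the trees of $\cP$ in which both marked cherries have
span $I$.

We claim that a tree $T\in\cP$ that blocks a pair $\{x,y\}$ with span $I$
belongs to $\cR$. By (\ref{midpoint}), the marked cherries of $T$ have spans
$[m-r,m+r]$ and $[m-s,m+s]$ for some $m$ and some $0\le r,s\le D/2$, and all
other leaves of $T$ have value $m$. Since $\{x,y\}$ is neither of these
cherries,
$$D=|f(x)-f(y)|\le|f(x)-m|+|f(y)-m|\le r+s\le D.$$
Hence $r=s=D/2$. The two spans are therefore the same interval of length $D$.
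This interval contains $f(x)$ and $f(y)$, so it is $I$, as claimed.

Thus every marked cherry with span $I$ is blocked by a tree of $\cR$. It
follows that $\cR$ is non-empty and is itself a counterexample, so $\cR=\cP$.
But then every value of $f$ is an end or the midpoint of $I$, which is
impossible since $0,1,3$ are not in arithmetic progression.
\epf

\noindent{\em Proof of Theorem \ref{slim}: }
We show by induction on $|\cP|+|L(\cP)|$ that a non-empty slim set $\cP$ is
displayed by a binary tree with leaf set $L(\cP)$. We may assume $|\cP|\ge2$.
If some tree has only three leaves, we apply induction to the other trees and
attach any missing leaves to arbitrary edges. Otherwise, Lemma~\ref{cherry}
gives a cherry $\{x,y\}$ of some $T_0\in\cP$ that is a cherry of every tree of
$\cP$ containing both $x$ and $y$.

We identify $y$ with $x$. That is, for $T\in\cP$ we put
$T'=T|_{L(T)\setminus\{y\}}$ if $T$ contains both leaves, and otherwise we
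obtain $T'$ from $T$ by renaming $y$, if present, as $x$. For
$\cR\subseteq\cP$, let $\cR'=\{T':T\in\cR\}$.

Suppose first that $\cP'$ is slim. By induction, it is displayed by a binary
tree with leaf set $L(\cP)\setminus\{y\}$. Replace the leaf $x$ of this tree by
a cherry $\{x,y\}$ and call the result $S$. Since $x$ and $y$ are
interchangeable in $S$, it displays every $T\in\cP$ that contains at most one
of them. If $T$ contains both, then $T$ and $S|_{L(T)}$ both arise from $T'$ by
replacing $x$ by the cherry $\{x,y\}$, so they are equal. Thus $S$
displays~$\cP$.

Suppose now that $\exc(\cR')<0$ for some non-empty $\cR\subseteq\cP$. Each $T'$
has at least three leaves, so $|\cR|\ge2$. Let $k$ be the number of trees in
$\cR$ that contain both $x$ and $y$. In passing from $\cR$ to $\cR'$ we lose at
most one element of $L(\cR)$ and exactly $k$ interior edges, so
$$0>\exc(\cR')\ge\exc(\cR)-1+k.$$
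This forces $\exc(\cR)=k=0$. In particular $T_0\notin\cR$, so by induction
$\cR$ is displayed by a binary tree $U$ with leaf set $L(\cR)$. As
$\exc(\cR)=0$, the tree $U$ has as many interior edges as all trees of $\cR$
together. Replacing $\cR$ by $U$ therefore preserves the excess of every subset
of $\cP$ that contains $\cR$, and so $(\cP\setminus\cR)\cup\{U\}$ is slim. This
set has the same leaves as $\cP$ and fewer trees. By induction it is displayed
by a binary tree with leaf set $L(\cP)$, and that tree displays $\cP$ because
$U$ displays $\cR$.
\epf

\end{document}
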